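# Event-by-event simulation of Bell tests without discarding events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two local discrete-event models of the Einstein-Podolsky-Rosen-Bohm experiment are presented in which each particle produces one click, every click is paired within a finite time window, and the pairs follow the quantum distribution exactly. The first model works for arbitrary sequences of settings when clicks are paired with their nearest neighbors. It reproduces the singlet state, all two-qubit states and, more generally, exactly the two-outcome no-signaling correlations. The second model works for random settings with a known distribution. Its clicks are isolated and exactly simultaneous, and it reproduces precisely the correlations that are free of Hardy-type paradoxes.

## 1 Introduction

### 1.1 Event-based models of Bell tests

In an Einstein-Podolsky-Rosen-Bohm (EPRB) experiment such as that of Weihs *et al.* [2], each station records a list of clicks. Pairs are formed afterwards by comparing the time tags with a window $W$.

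De Raedt and Michielsen [1] simulate this procedure with local rules (see also [3]). The source emits one pair at a time, every particle meets a freshly chosen setting, and its click is delayed by an amount that depends on that setting. Their model gives the singlet correlation for linear polarizers in the limit $W\to0$. In the same limit, the fraction of clicks that find a partner tends to zero.

We ask how much of this loss is necessary. The answer is that none of it is, provided that a station may keep a few particles in a local memory. Devices with memory already belong to the event-based approach of Ref. [1], where they serve to produce interference.

### 1.2 From clicks to pairs

We write $a,b$ for the settings and $x,y$ for the outcomes at stations 1 and 2. A family of distributions $P(x,y|a,b)$ is called a *behavior*.

In a *local model*, the messages sent by the source are independent of the settings. The clicks of a station depend only on the messages it receives, its own settings and its own random numbers. Each particle gives one click, labeled with the setting that this particle met, as in the simulation of Ref. [1].

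A *pairing rule* selects disjoint pairs of clicks, one from each station, whose time tags differ by less than $W$. The counts $C_{xy}(a,b)$ and the Clauser-Horne-Shimony-Holt (CHSH) function $S$ are computed from these pairs. A model is *lossless* if every click is paired.

As noted in Ref. [1], the window alone does not determine the pairs when a click has several candidates. Two natural rules are the following.

- *Closest-first:* repeatedly pair the two unpaired clicks from different stations that are closest in time.
- *Last-in-first-out:* pair each new click with the most recent unpaired click of the other station, if there is one within the window.

A rule is *order-preserving* if, whenever it pairs all clicks, it pairs the $k$th click of station 1 with the $k$th click of station 2. Uncrossing two pairs never increases the larger of their time differences. Hence a lossless pairing in which each click has only one candidate is order-preserving.

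### 1.3 Time-tag models and coincidence efficiency

That rejected events allow local models to violate Bell inequalities was shown by Pearle [4], and for time windows by Fine [5] and Pascazio [6]. Models with undetected particles that give the singlet exactly are found in Refs. [4,7,8]. Seevinck and Larsson [9] pointed out the vanishing coincidence probability of an earlier version of the model of Ref. [1].

Larsson and Gill [10] considered models in which a click can be paired only with the click from the same emission. They proved that $|S|\le 6/\gamma-4$, where $\gamma$ is the coincidence probability. Any such model of the singlet therefore has

$$\gamma\le 3-3/\sqrt2\approx 87.87\% . \tag{1}$$

They attained this value at the four CHSH setting pairs, and Jogenfors and Larsson [11] treated chained inequalities.

Knill *et al.* [12] warned that correlations between different pairs in one window are a further hazard, and gave an analysis that is immune to it. Their local example of a false violation still relies on missed coincidences. We know of no earlier time-tag model that is both exact and lossless.

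### 1.4 Outline of the results

The models below reach $\gamma=100\%$ at any $W>0$. They are not subject to Eq. (1) because the two clicks of a pair may come from different emissions.

Section 2.1 treats a class of pairing rules that includes the two above. For the protocol of Ref. [1], with two settings per station, a memory of three particles gives the singlet exactly for any directions in space. Section 2.2 treats every pairing rule, for random settings with a known distribution. Section 2.3 shows that no model can handle both arbitrary pairing rules and arbitrary sequences of settings.

All results are derived analytically. They concern the coincidence counts of Bell tests and do not conflict with Bell's theorem. Section 3 explains how an experiment can exclude the models.

## 2 Lossless models

### 2.1 Nested pairing and arbitrary settings

A *burst* of size $n$ consists of $n$ clicks at each station, at $2n$ distinct times. These times lie in an interval shorter than $W$ and are more than $W$ away from all other clicks. Two pairs with times $t<t'$ and $s<s'$ *interlace* if $t<s<t'<s'$. We call a rule *nested* if it pairs all clicks of every burst and no two of its pairs interlace.

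Both rules of Section 1.2 are nested. They pair all clicks of a burst because the two stations contribute equally many. Moreover, when either rule forms a pair, no unpaired click lies between its members:

- For closest-first, such a click would give a closer pair.
- For last-in-first-out, all waiting clicks belong to one station, and the latest of them is taken.

Of two interlacing pairs, the one formed first would violate this property.

#### 2.1.1 Event-based model

The model is specified by an even burst size $n$, an integer $M$, a shared random variable $\lambda$ and the following local functions.

From $(a,\lambda)$, station 1 computes a number $c\in\{1,\ldots,M\}$ and a sign $\sigma$. From $(b,\lambda)$, station 2 computes a list of signs $f(1),\ldots,f(M)$ with at most $n$ sign changes. Two numbers $p(a),q(b)\in[0,1]$ control the single-particle averages. We choose these functions in Section 2.1.2.

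- *Source and particles:* Pairs are emitted one at a time, more than $2W$ apart, and reach the two stations simultaneously. Both particles carry the message $(\lambda,r,u)$, where $r=\pm1$ is a fair sign and $u$ is uniform on $[0,1)$. The three entries are independent and are drawn anew for each pair.

- *Settings:* The settings may change with every particle, in any way that is independent of the messages. Each station uses at most $m$ different values.

- *Memory:* A station stores the arriving particles. Whenever $n$ ungrouped particles have met the same setting, they form a group. Groups are numbered in order of completion. On arrival of pair number
$$j_k=nk+(m-1)(n-1), \tag{2}$$
each station releases its $k$th group, using the message of that pair and the setting of that group.

- *Time-tag model:* Times are measured from this arrival. With $h=W/2M$, call $((2l-2)h,(2l-1)h)$ *cell* $l$ and $((2l-1)h,2lh)$ *gap* $l$, for $l=1,\ldots,M$. Station 1 places its $n$ clicks at distinct times in cell $c$. Station 2 places one click in each gap $l<M$ with $f(l+1)\ne f(l)$, and its remaining clicks at distinct times in gap $M$.

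- *Detectors:* The outcomes, numbered in time order at each station, are
$$x_i=r\sigma(-1)^i,\qquad y_j=-rf(1)(-1)^j,\qquad i,j=1,\ldots,n. \tag{3}$$
If $u<p(a)$, station 1 instead outputs $+1$ for all its clicks. If $u<q(b)$, station 2 does likewise.

- *Data analysis:* The clicks are paired by any nested rule.

The $k$th group is always ready in time. At most $m(n-1)$ particles are ungrouped, so after $j_k$ arrivals at least $nk-(n-1)$ particles are in complete groups. This forces at least $k$ complete groups.

The memory never holds more than $j_k-n(k-1)=m(n-1)+1$ particles. After a release, $(m-1)(n-1)$ particles remain in it, however long the run has been. For $m=n=2$ these numbers are three and one.

If the settings change only after every $n$th pair, no sorting is needed and we may take $j_k=nk$. There is then no restriction on the number of different settings.

#### 2.1.2 Results

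**Lemma 1.** *The model is lossless. Conditional on the sequences of settings, different bursts are independent, and every pair in a burst with settings $(a,b)$ satisfies*

$$\langle x\rangle=p,\qquad \langle y\rangle=q,\qquad \langle xy\rangle=\min(p,q)+[1-\max(p,q)]\,K(a,b), \tag{4}$$

*where $p=p(a)$, $q=q(b)$ and $K(a,b)=\langle\sigma f(c)\rangle$.*

*Proof.* Each release produces a burst, so all clicks are paired. Each burst uses its own message, which is independent of the settings.

Let $\kappa$ be the number of clicks of station 2 that precede cell $c$. This is the number of sign changes in $f(1),\ldots,f(c)$, so

$$(-1)^\kappa=f(1)f(c). \tag{5}$$

Suppose that click $i$ of station 1 is paired with click $j$ of station 2. As no pairs interlace, the clicks between these two are paired among themselves. The two stations therefore contribute equally many of them.

If $j\le\kappa$, this means $i-1=\kappa-j$. If $j>\kappa$, it means $n-i=j-\kappa-1$. In both cases

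$$i+j\equiv\kappa+1 \pmod n. \tag{6}$$

Since $n$ is even, Eqs. (3), (5) and (6) give, for $u\ge\max(p,q)$ and for every pair of the burst,

$$x_iy_j=-\sigma f(1)(-1)^{\kappa+1}=\sigma f(c).$$

For $u<\min(p,q)$, both outcomes are $+1$. For intermediate $u$, exactly one outcome is proportional to $r$, so the product has mean zero. Every outcome given by Eq. (3) also has mean zero. Averaging over $u$ gives Eq. (4). ∎

The three averages in Eq. (4) determine the distribution of $(x,y)$.

**Theorem 1.** *For every $W>0$ and every nested rule, the model reproduces the following behaviors exactly and without loss.*

*(a) With $n=2$: the singlet state, for all measurement directions in space.*

*(b) With $n=4$: all two-outcome measurements with unbiased outcomes on a bipartite quantum state of any finite dimension.*

*(c) With $n=4$: any two-qubit state, for any finite lists of spin directions.*

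*(d) With $n=2\lfloor m/2\rfloor$: any two-outcome no-signaling behavior with $m\ge2$ settings per station. This includes all two-outcome quantum behaviors.*

*Proof of (a).* We use the one-bit simulation of the singlet by Toner and Bacon [13], in the form given by Degorre, Laplante and Roland [14].

Let station 1 hold a unit vector $\boldsymbol\xi$ and station 2 a unit vector $\boldsymbol\eta$. Let $\boldsymbol\lambda_1,\boldsymbol\lambda_2$ be independent and uniform on the unit sphere. Define $c\in\{1,2\}$ as the index that maximizes $|\boldsymbol\xi\cdot\boldsymbol\lambda_c|$, and put

$$\sigma=\operatorname{sgn}(\boldsymbol\xi\cdot\boldsymbol\lambda_c),\qquad g(l)=\operatorname{sgn}(\boldsymbol\eta\cdot\boldsymbol\lambda_l),\quad l=1,2. \tag{7}$$

For uniform $\boldsymbol\lambda$, the number $|\boldsymbol\xi\cdot\boldsymbol\lambda|$ is uniform on $[0,1]$. Hence $\boldsymbol\lambda_c$ has density $2|\boldsymbol\xi\cdot\boldsymbol\lambda|$ relative to the uniform distribution. Using $\langle\boldsymbol\lambda\operatorname{sgn}(\boldsymbol\eta\cdot\boldsymbol\lambda)\rangle=\boldsymbol\eta/2$, we find

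$$\langle\sigma g(c)\rangle=2\boldsymbol\xi\cdot\langle\boldsymbol\lambda\operatorname{sgn}(\boldsymbol\eta\cdot\boldsymbol\lambda)\rangle=\boldsymbol\xi\cdot\boldsymbol\eta. \tag{8}$$

Take $M=2$, $f=g$, $p=q=0$, $\boldsymbol\xi=\mathbf a$ and $\boldsymbol\eta=-\mathbf b$. Lemma 1 gives vanishing single-particle averages and $\langle xy\rangle=-\mathbf a\cdot\mathbf b$. A linear polarizer at angle $\alpha$ corresponds to the vector $(\cos2\alpha,\sin2\alpha,0)$.

*Proof of (b).* By Tsirelson's theorem [15], there are real unit vectors with $\langle xy\rangle=\boldsymbol\xi_a\cdot\boldsymbol\eta_b$. Regev and Toner [16] proved that such an inner product can be simulated exactly, in any dimension, with shared randomness and a single two-bit message from the first party to the second.

Let $c\in\{1,2,3,4\}$ be the message and $\sigma$ the sender's output. Let $f(l)$ be the receiver's output on message $l$. This list has at most three sign changes, so Lemma 1 applies with $n=4$ and $p=q=0$.

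*Proof of (d).* No-signaling means that $p=\langle x\rangle$ depends only on $a$ and $q=\langle y\rangle$ only on $b$. Relabel the outcomes of each setting so that $p,q\ge0$, and write $E=\langle xy\rangle$.

Positivity of $4P(x,y|a,b)=1+xp+yq+xyE$ gives $p+q-1\le E\le1-|p-q|$. If $\max(p,q)=1$, this forces $E=\min(p,q)$, and Eq. (4) holds for any $K$. Otherwise it shows that

$$K(a,b)=\frac{E-\min(p,q)}{1-\max(p,q)} \tag{9}$$

lies in $[-1,1]$. This decomposition reflects the known structure of two-outcome no-signaling behaviors [17,18].

Number the settings of station 1 by $a=1,\ldots,m$. Let $\lambda$ be a table of independent signs $F(a,b)$ with means $K(a,b)$. Take $M=m$, $c=a$, $\sigma=1$ and $f(l)=F(l,b)$. The list has at most $m-1\le2\lfloor m/2\rfloor$ sign changes, and Lemma 1 gives the claim.

*Proof of (c).* Let $\mathbf p,\mathbf q$ be the Bloch vectors of the state and $T$ its correlation matrix. Then $p=\mathbf a\cdot\mathbf p$, $q=\mathbf b\cdot\mathbf q$ and $E=\mathbf a\cdot T\mathbf b$. Reversing directions and outcomes where necessary, we may assume $p,q\ge0$.

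For $\max(p,q)<1$, Eq. (9) becomes

$$K=\begin{cases}\mathbf a\cdot\mathbf v,& p\le q,\\ \mathbf w\cdot\mathbf b,& p>q,\end{cases}\qquad \mathbf v=\frac{T\mathbf b-\mathbf p}{1-q},\qquad \mathbf w=\frac{T^{\mathsf T}\mathbf a-\mathbf q}{1-p}. \tag{10}$$

We set $\mathbf v=0$ if $q=1$ and $\mathbf w=0$ if $p=1$. The reduction to two inner products and a comparison of $p$ with $q$ follows Brunner *et al.* [19]. The new step is to fit it into four clicks.

For every unit vector $\mathbf a'$ and both values of $x$,

$$4P(x,-1|\mathbf a',\mathbf b)=1-q+x\,\mathbf a'\cdot(\mathbf p-T\mathbf b)\ge0.$$

Hence $|\mathbf v|\le1$, and likewise $|\mathbf w|\le1$. Equation (8) extends to vectors of length at most one: apply Eq. (7) to their directions, and multiply $\sigma$ and $g$ by independent signs with means $|\boldsymbol\xi|$ and $|\boldsymbol\eta|$.

Run this procedure twice, independently. The vectors $(\mathbf a,\mathbf v)$ give $(c_1,\sigma_1,g_1)$, and the vectors $(\mathbf w,\mathbf b)$ give $(c_2,\sigma_2,g_2)$. Put $\sigma=\sigma_1$ and $z=\sigma_1\sigma_2$.

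Label the cells by the quadruples $(c_1,c_2,z,p)$, where $p$ runs through the finitely many values that occur at station 1. Station 1 uses the cell given by its own four values. Station 2 defines

$$f(c_1,c_2,z,p)=\begin{cases}g_1(c_1),&p\le q,\\ z\,g_2(c_2),&p>q.\end{cases} \tag{11}$$

Then $\sigma f$ equals $\sigma_1g_1(c_1)$ or $\sigma_2g_2(c_2)$, respectively, and its mean is given by Eq. (10).

It remains to order the cells, independently of $\mathbf b$, so that $f$ has at most four sign changes. Consider the complete bipartite graph with two left vertices $c_1$ and four right vertices $(c_2,z)$. The closed path

$$1,\ (1,+),\ 2,\ (1,-),\ 1,\ (2,+),\ 2,\ (2,-),\ 1$$

traverses each of its eight edges once. Place the cell $(c_1,c_2,z,p)$ on the edge joining $c_1$ and $(c_2,z)$, with $p$ increasing from the left vertex to the right vertex. Order the cells as they are met along the path.

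Give a left vertex the sign $g_1(c_1)$ and a right vertex the sign $z\,g_2(c_2)$, and insert these signs into the list. By Eq. (11), the sign changes once along an edge whose ends differ and not at all along any other edge.

The vertices $(c_2,+)$ and $(c_2,-)$ have opposite signs. Each left vertex therefore differs from exactly two of its four neighbors, and the extended list has four sign changes. Deleting the inserted signs cannot increase this number. ∎

#### 2.1.3 Why is Bell's inequality violated?

Consider the singlet model, and write A and B for the clicks of stations 1 and 2.

If $c=2$ and $f(1)\ne f(2)$, the time order is BAAB. The first A is then paired with the first B. In the other three cases the order is AABB, and the first A is paired with the second B.

Each station gives two opposite outcomes, so exchanging the partners reverses the product in both pairs. The data analysis thus computes the logical AND of one bit from each station. This is a Popescu-Rohrlich box [20], which is known to suffice for the singlet [21]. Bell's argument does not apply because the identity of the partner depends on both settings.

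In this model each of the four detectors fires exactly once per burst. The rules refer neither to quantum probabilities nor to the directions used at the other station. For closest-first and last-in-first-out, enlarging the window in the analysis does not change the pairs, even if it is made infinite. In contrast to Ref. [1], the violation therefore persists for wide windows.

### 2.2 Unambiguous pairing and random settings

We now remove all dependence on the pairing rule. In exchange, we assume that the settings are drawn independently, for every particle and at each station, from known distributions $\mu(a)>0$ and $\nu(b)>0$ on finite lists. Any finite number of outcomes is allowed.

An *assignment* specifies an outcome $x_a$ for every $a$ and an outcome $y_b$ for every $b$. It is *admissible* if $P(x_a,y_b|a,b)>0$ for all $a,b$. We call $P$ *extendable* if every event $(a,b,x,y)$ with $P(x,y|a,b)>0$ is part of an admissible assignment. Failure of this property is the logical, or Hardy-type, nonlocality of Refs. [22,23].

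Every behavior without zero entries is extendable. So is the singlet, for any finite lists of directions. To see this, note that its only zeros occur at $\mathbf b=\pm\mathbf a$. The assignments

$$x_{\mathbf a}=\operatorname{sgn}(\mathbf a\cdot\boldsymbol\lambda),\qquad y_{\mathbf b}=-\operatorname{sgn}(\mathbf b\cdot\boldsymbol\lambda),$$

with $\boldsymbol\lambda$ orthogonal to none of the directions, respect these zeros and cover every allowed event.

#### 2.2.1 Event-based model

Let $P$ be extendable. For each allowed event, fix an admissible assignment that contains it. Let $\Delta$ be the compact convex set of all behaviors that vanish wherever $P$ does. The model has two parameters, a block length $n$ and a behavior $R\in\Delta$.

- *Source and particles:* Pairs are emitted one at a time, with a period longer than $W$, and are processed in blocks of $n$. For the $k$th pair of a block, the source independently draws preferred settings $a_k^*\sim\mu$ and $b_k^*\sim\nu$. It then draws outcomes from $R(\cdot,\cdot|a_k^*,b_k^*)$ and looks up the corresponding assignment. The preferred settings and the assignment form *ticket* $k$, which both particles carry.

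- *Memory:* Each station stores a block and distributes its $n$ particles over $n$ slots, one per slot. It maximizes the number of slots $k$ whose particle has met the setting preferred by ticket $k$. Ties are broken uniformly at random.

- *Time-tag model:* Slot $k$ is the $k$th emission period after the block has arrived. Both stations click at its beginning.

- *Detectors:* In slot $k$, a station records the setting that its particle actually met, together with the outcome that the assignment of ticket $k$ gives for that setting.

Every click has exactly one candidate, at time difference zero. The model is therefore lossless for every rule that pairs such clicks. All delays are shorter than $2n$ periods.

#### 2.2.2 Results

Let $P_{\min}$ be the smallest nonzero entry of $P$, and let $\mu_{\min}$ be the smallest of the numbers $\mu(a)$ and $\nu(b)$.

**Theorem 2.** *(a) If $P$ is extendable and $n>2/(\mu_{\min}P_{\min}^2)$, then $R$ can be chosen so that every slot records $(a,b,x,y)$ with probability exactly $\mu(a)\nu(b)P(x,y|a,b)$.*

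*(b) Conversely, suppose that some lossless local model with order-preserving pairing has expected counts proportional to $\mu(a)\nu(b)P(x,y|a,b)$ in a run of $N<\infty$ pairs. Then $P$ is extendable.*

*Proof of (a).* The construction is symmetric under permutations of the slots, and it only rearranges the settings. The setting recorded by station 1 in a given slot therefore has distribution $\mu$. Let $L_1(a^*|a)$ be the probability that the slot prefers $a^*$, given that it records $a$. Define $L_2(b^*|b)$ in the same way for station 2.

Let $N_a$ and $N_a^*$ count the occurrences of $a$ among the actual and the preferred settings of a block. These are independent binomial variables with mean $n\mu(a)$. Exactly $\max(N_a-N_a^*,0)$ slots record $a$ without preferring it. By symmetry and the Cauchy-Schwarz inequality,

$$1-L_1(a|a)=\frac{\langle|N_a-N_a^*|\rangle}{2n\mu(a)}\le\frac{1}{\sqrt{2n\mu(a)}}. \tag{12}$$

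The same bound holds for station 2. Hence $\theta_{ab}=L_1(a|a)L_2(b|b)$ satisfies

$$1-\theta_{ab}\le\sqrt{\frac{2}{n\mu_{\min}}}<P_{\min}. \tag{13}$$

The sorting at the two stations depends on independent sets of variables, and it does not use the assignments. A slot therefore records $(a,b)$ with probability $\mu(a)\nu(b)$. Given this, it prefers $(a^*,b^*)$ with probability $L_1(a^*|a)L_2(b^*|b)$. The conditional distribution of its outcomes is

$$\theta_{ab}R(x,y|a,b)+Y_R(x,y|a,b), \tag{14}$$

where $Y_R$ collects the terms with $(a^*,b^*)\ne(a,b)$.

The remainder $Y_R$ is nonnegative and linear in $R$. It sums to $1-\theta_{ab}$ over $x,y$. It vanishes wherever $P$ does, because all assignments are admissible. Define

$$\Phi(R)(x,y|a,b)=\frac{P(x,y|a,b)-Y_R(x,y|a,b)}{\theta_{ab}}. \tag{15}$$

Then $\Phi(R)$ is normalized and vanishes wherever $P$ does. By Eq. (13), it is positive elsewhere. So $\Phi$ maps $\Delta$ continuously into itself and has a fixed point by Brouwer's theorem. At this fixed point, Eq. (14) equals $P$.

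*Proof of (b).* Collect all random numbers of the source and the stations in a variable $\Lambda$. There are finitely many sequences of settings, each with positive probability. Hence, for almost every $\Lambda$, no choice of sequences produces an event forbidden by $P$.

Let $P(x,y|a,b)>0$. Then there are such a $\Lambda$, two sequences of settings and an index $k$ for which the $k$th pair is $(a,b,x,y)$. Keep $\Lambda$ and $k$ fixed, and put $x_a=x$ and $y_b=y$.

For $a'\ne a$, let $x_{a'}$ be the outcome of the $k$th click of station 1 when all its settings equal $a'$. This click necessarily carries the label $a'$. Define $y_{b'}$ similarly.

By locality, every combination $(a',b',x_{a'},y_{b'})$, including those with $a'=a$ or $b'=b$, is the $k$th pair for some choice of sequences. The assignment is therefore admissible. ∎

#### 2.2.3 Working principle

The actual settings are independent of the source. After sorting, however, the setting in a slot is correlated with the ticket of that slot. The stations thus create locally the kind of measurement dependence studied in Refs. [24,25]. The part played by Hardy's paradox is familiar from Ref. [25].

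The block length in Theorem 2 can be far from optimal. For two equiprobable settings at the standard CHSH angles, blocks of two suffice, as we now show.

The singlet correlations are $\epsilon_{ab}/\sqrt2$, where the four signs $\epsilon_{ab}$ have product $-1$. For each station independently, let the two tickets prefer the two different settings, in random order. Both slots receive their preferred setting if the actual settings differ, and one slot does if they agree. A slot thus misses its preference with probability $1/4$, whichever setting it records.

Let each ticket carry an assignment with $x_ay_b=\epsilon_{ab}$ for the three setting pairs that contain a preferred setting. This assignment is unique up to an overall sign, which is chosen at random. It gives the wrong product only if both stations miss, which has probability $1/16$. Consequently,

$$\langle x\rangle=\langle y\rangle=0,\qquad\langle xy\rangle=\tfrac78\,\epsilon_{ab},\qquad |S|=\tfrac72. \tag{16}$$

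Replacing the outcomes by independent fair signs with probability $1-4\sqrt2/7$ gives exactly the singlet values.

### 2.3 Limits of lossless simulation

**Theorem 3.** *(a) Suppose that a lossless local model, with $N$ clicks per station, has expected counts $NP(x,y|a,b)$ in every run with constant settings $(a,b)$. Then $P$ is no-signaling. If the pairing is order-preserving, then $P$ is Bell-local.*

*(b) Let the pairing be last-in-first-out, or closest-first with a fixed rule for ties. Consider local models made of bursts whose sizes and time intervals are fixed by the source, with one setting per station in each burst. For every $m\ge2$, some two-outcome no-signaling behavior with $m$ settings per station requires bursts of size*

$$n\ge\frac{m}{6+12\log_2m}. \tag{17}$$

*Proof of (a).* Since every click is paired, $\sum_yC_{xy}(a,b)$ is the number of outcomes $x$ at station 1. This number does not depend on $b$, and the same argument applies to station 2.

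If the pairing is order-preserving, add to the hidden variables an index $k$, uniform on $\{1,\ldots,N\}$. The outcomes of the two $k$th clicks then form a Bell-local model of $P$.

*Proof of (b).* For each table of signs $F(a,b)$, consider the no-signaling behavior with unbiased outcomes and $xy=F(a,b)$. There are $2^{m^2}$ such tables.

If a model reproduces one of them, some fixed value of its random numbers gives the correct product in every pair of a burst, for all $m^2$ setting pairs. For a burst of size $n'\le m$, this value specifies $D=2mn'$ time tags and $D$ outcomes.

Write $t_i(a)$ and $t'_j(b)$ for the tags, numbered in time order. For each $(a,b)$, the pairing is determined by the signs of the differences $t_i(a)-t'_j(b)$ and of the sums and differences of two of these. In total this involves $H=m^2n'^4\le m^6$ linear forms on $\mathbb R^D$.

Let $G(H,D)$ be the largest possible number of sign vectors of $H$ affine forms on $\mathbb R^D$, with zeros allowed. Adding one hyperplane at a time gives $G(H,D)\le G(H-1,D)+2G(H-1,D-1)$. Hence

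$$G(H,D)\le\sum_{l=0}^{D}2^l\binom Hl\le(2H+1)^D.$$

Bursts of size $n'$ therefore realize at most $2^D(2H+1)^D\le(6m^6)^{2mn'}$ tables. Summing over $n'\le n\le m$ gives at most $(8m^6)^{2mn}$ tables. This is less than $2^{m^2}$ whenever Eq. (17) fails. ∎

Part (a) has three consequences:

- The class in Theorem 1(d) is the largest possible for two outcomes.
- The burst size $n=2$ for the singlet is minimal, since bursts of size one are paired in order.
- Theorem 1 cannot be extended to all pairing rules, nor Theorem 2 to all sequences of settings.

Part (b) shows that the burst size in Theorem 1(d) is optimal up to a logarithmic factor.

## 3 Discussion and outlook

Table 1 compares the results with the earlier time-tag models. The singlet is obtained exactly at a finite window, and no click is left unpaired.

**Table 1.** Local time-tag models and the fraction of clicks that are paired.

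| Model | Behaviors | Condition | Fraction paired |
|---|---|---|---|
| Ref. [1] | Singlet, linear polarizers | $W\to0$ | Tends to 0 |
| Any model covered by Ref. [10] | Singlet, CHSH angles | Pairs from one emission | At most 87.87% |
| Theorem 1(a), $n=2$ | Singlet, all directions | Nested pairing | 100% |
| Theorem 1(b,c), $n=4$ | Unbiased two-outcome quantum behaviors; all two-qubit states | Nested pairing | 100% |
| Theorem 1(d), $n\le m$ | All two-outcome no-signaling behaviors | Nested pairing | 100% |
| Theorem 2 | All extendable behaviors | Known random settings | 100% |

The gain has a price. The stations need memory, and the delays are comparable to or longer than the interval between emissions. Apart from the singlet model of Theorem 1(a), the general constructions also take the target state or behavior as input.

Moreover, the models reproduce the coincidence counts and not the complete record of a real source. The bursts of Section 2.1 would show up in the autocorrelation of the time tags at one station. The reordering of Section 2.2 would show up on comparing the recorded settings with a complete log of the setting generator.

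Neither mechanism can produce a violation in an analysis based on predefined trials with one random setting per station, as in Refs. [12,26]. The practical conclusion is that a measured coincidence efficiency of 100% is no substitute for such an analysis. One must also know that the paired clicks belong to the same trial.

Three questions remain open: which behaviors with more than two outcomes arise from nested pairing, whether bursts of two suffice for partially entangled qubits, and whether the logarithm in Eq. (17) can be removed.
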